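\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bg}{\boldsymbol\gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The distribution of the number of representations as sums of prime squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed $r$, we determine the order of magnitude of the number of integers up to $x$ with exactly $r$ representations as a square plus a prime square, or as a sum of two prime squares. The orders are those predicted by Granville, Sabuncu and Sedunova and by Sabuncu. For integers with a prime factor larger than their square root, we prove a mixed Poisson law and an asymptotic formula with a non-constant periodic factor. It shows that the precise conjecture of Granville, Sabuncu and Sedunova is false for every $r\ge2$, because a random singular series is missing from it. Over all integers, we obtain an asymptotic formula for the number having at least $r$ representations when $r\to\infty$, and a sharp threshold for being a sum of two prime squares.
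\end{abstract}

\maketitle

\section{Introduction}

The higher moments of a sparse representation function are governed by a thin set of integers, so they say little about how often the function takes a given value. We study this finer question for
\[
r_1(n)=\#\{(a,p):n=a^2+p^2,\ a>0\},\qquad r_2(n)=\#\{(p,q):n=p^2+q^2\},
\]
where $p$ and $q$ are primes. Let $R_1(n)$ count the pairs in $r_1(n)$ with $p\nmid a$, and let $R_2(n)$ count the pairs in $r_2(n)$ with $p<q$. Then $r_1=R_1$ and $r_2=2R_2$ for all but $O(\sqrt x\log\log x)$ integers up to $x$. Throughout, $\nu\in\{1,2\}$, $L=\log\log x$, and
\[
N_{\nu,r}(x)=\#\{n\le x:R_\nu(n)=r\}.
\]

The second moment of $r_1$ was evaluated by Daniel \cite{Da}. For $r_2$, Erd\H os \cite{Er} and Rieger \cite{Ri} treated the second moment, and Blomer and Br\"udern \cite{BB} the third. In particular $N_{1,1}(x)\sim\frac\pi2x/\log x$ and $N_{2,1}(x)\sim\frac\pi2x/(\log x)^2$. Building on Sabuncu \cite{Sa}, Gou \cite{Gou} recently found the order of magnitude of every integer moment of $r_2$.

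Much less is known about $N_{\nu,r}$ for $r\ge2$. Let $\delta=1-\frac{1+\log\log2}{\log2}=0.08607\ldots$ be the multiplication table constant, and put
\[
\Xi_1(x)=\frac{x}{(\log x)^{1+\delta}\sqrt L},\qquad
\Xi_2(x)=\frac{x}{(\log x)^{3+2\delta}\sqrt L}.
\]
Granville, Sabuncu and Sedunova \cite{GSS} proved that $N_{1,2}(x)=\Xi_1(x)L^{O(1)}$, and remarked that the correct power of $L$ would need new ideas. Their Main Conjecture states that, for $r\ge2$,
\begin{equation}\label{eq:GSS}
N_{1,r}(x)\sim\psi_r\Big(\frac L{\log2}\Big)\Xi_1(x),\qquad
\psi_r(t)=\frac{\kappa_1}{r!}\sum_{u\in2^{\Z-t}}u^{r-\alpha_1}e^{-u},
\end{equation}
where $\kappa_1\approx0.2936$ and $\alpha_1\approx1.5288$ are defined below. Sabuncu \cite[Conjecture 1.7]{Sa} made a similar conjecture for $N_{2,r}$. Our first result confirms all the predicted orders of magnitude for fixed $r$.

\begin{thm}\label{thm:order}
For every fixed integer $r\ge\nu+1$ we have
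\[
N_{\nu,r}(x)\asymp_r\Xi_\nu(x).
\]
Moreover $N_{2,2}(x)\asymp x/(\log x)^3$, and
\[
\frac{\pi x}{2\log x}-\#\{n\le x:r_1(n)\ge1\}\asymp\frac{\pi x}{2\log x}-N_{1,1}(x)\asymp\Xi_1(x).
\]
\end{thm}

To go further we need local densities. For an odd prime $\ell$, let $\xi_\ell(n)=1$ if $n$ is a non-zero square modulo $\ell$, and $\xi_\ell(n)=0$ otherwise. Put
\[
\sigma_\ell(n)=\Big(1-\frac1\ell\Big)^{-\nu}\Big(1-\frac{2\nu\,\xi_\ell(n)}{\ell-\chi_4(\ell)}\Big),\qquad
\sigma_2(n)=\begin{cases}2^\nu&\text{if $n$ is even},\\2-\nu&\text{if $n$ is odd}.\end{cases}
\]
For $\lambda>0$, choose random residues modulo all primes $\ell$ independently. The residue is $0$ with probability
\begin{equation}\label{eq:model}
\frac13\quad(\ell=2),\qquad\frac{2\lambda}{\ell-1+2\lambda}\quad(\ell\equiv1\bmod4),\qquad0\quad(\ell\equiv3\bmod4),
\end{equation}
and the non-zero residues are equally likely. The \emph{random singular series} is the almost surely convergent product $\fS_{\nu,\lambda}=\prod_\ell\sigma_\ell$. Define
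\[
c(\lambda)=\frac{3}{2^{\lambda+2}\Gamma(\lambda+1)}\prod_{p>2}\Big(1+\frac{(1+\chi_4(p))\lambda}{p-1}\Big)\Big(1-\frac1p\Big)^\lambda,
\]
\[
\lambda_\nu=\frac\nu{\log2},\quad
\alpha_\nu=\frac{\log(2\lambda_\nu)}{\log2},\quad
\kappa_\nu=\frac{c(\lambda_\nu)(2\lambda_\nu)^{3/2}}{\sqrt\pi},\quad
\varrho_\nu=\lambda_\nu\int_0^{1/2}\frac{y^{\lambda_\nu-1}}{1-y}\,dy.
\]
Thus $\varrho_1=0.540\ldots$ and $\varrho_2=0.220\ldots$. With $\fS_\nu=\fS_{\nu,\lambda_\nu}$, let
\[
\Psi_{\nu,r}(t)=\frac{\kappa_\nu}{r!}\sum_{u\in2^{\Z-t}}u^{-\alpha_\nu}\,\E\big[(u\fS_\nu)^re^{-u\fS_\nu}\big].
\]
Replacing $\fS_1$ by $1$ turns $\Psi_{1,r}$ into $\psi_r$. We write $P^+(n)$ for the largest prime factor of $n$.

\begin{thm}\label{thm:asymp}
For every fixed integer $r\ge\nu+1$, the function $\Psi_{\nu,r}$ is continuous, positive, $1$-periodic and non-constant, and
\[
\#\{n\le x:R_\nu(n)=r,\ P^+(n)>\sqrt n\}\sim\varrho_\nu\Psi_{\nu,r}\Big(\frac{\nu L}{\log2}\Big)\Xi_\nu(x).
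\]
\end{thm}

These integers alone are already more numerous than \eqref{eq:GSS} allows.

\begin{cor}\label{cor:false}
The conjecture \eqref{eq:GSS} fails for every $r\ge2$. More precisely,
\[
\limsup_{x\to\infty}\frac{N_{1,r}(x)}{\psi_r(L/\log2)\,\Xi_1(x)}>\frac65.
\]
\end{cor}

We expect the correct statement to be $N_{\nu,r}(x)\sim\Psi_{\nu,r}(\nu L/\log2)\Xi_\nu(x)$. We do not prove this: for fixed $r$, the integers with $P^+(n)\le\sqrt n$ are only bounded above, to within a constant factor. For large $r$, however, we can treat all integers.

Let $\cN_k$ be the set of $n$ with $4\nmid n$ that have exactly $k$ distinct odd prime factors, all congruent to $1\pmod4$. Write
\[
\cN_k(x)=\cN_k\cap[1,x],\qquad\pi_k(x)=\#\cN_k(x),\qquad u_k=\frac{2^{k+1}}{(\log x)^\nu}.
\]

\begin{thm}\label{thm:tail}
Fix $A>0$, and let $r=r(x)\to\infty$ with $r\le(\log x)^A$. Let $K$ be the least integer with $u_K\ge r$, and let $\lambda=K/L$. Then
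\[
\#\{n\le x:R_\nu(n)\ge r\}\sim\pi_K(x)\sum_{h\in\Z}(2\lambda)^{-h}\,\P\big(2^hu_K\fS_{\nu,\lambda}\ge r\big).
\]
\end{thm}

The asymptotics of $\pi_K(x)$ are classical; see Lemma \ref{lem:SS}. Behind these theorems lie the following limit laws.

\begin{thm}\label{thm:laws}
Suppose that $k/L\to\lambda\in(0,\infty)$, and choose $n$ uniformly from $\cN_k(x)$.
\begin{enumerate}
\item[(i)] If $u_k\to0$, then $\P(R_\nu(n)=0)\to1$.
\item[(ii)] If $u_k\to u\in(0,\infty)$, then for every $r\ge0$,
\[
\P\big(R_\nu(n)=r,\ P^+(n)>\sqrt n\big)\to\varrho_\nu\,\E\Big[\frac{(u\fS_\nu)^r}{r!}e^{-u\fS_\nu}\Big].
\]
\item[(iii)] If $u_k\to\infty$, then $R_\nu(n)/u_k$ converges in distribution to $\fS_{\nu,\lambda}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:threshold}
Let $k\asymp L$. If $k-2L/\log2\to+\infty$, then almost all $n\in\cN_k(x)$ with $n\equiv2\pmod{24}$ and $n\not\equiv\pm1\pmod5$ are sums of two prime squares. If $k-2L/\log2\to-\infty$, then almost none are. For the form $a^2+p^2$ the same holds with threshold $L/\log2$ and no congruence conditions.
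\end{cor}

Let us describe the method and its sources. The upper bounds follow the largest-prime-factor sieve of \cite{Sa,GSS,Gou}. The new point there is to average the singular series over $\cN_k$ without losing a power of $L$.

The asymptotics require counting simultaneous prime values of many linear forms whose coefficients are powers of $x$, and Sabuncu's lower bounds assumed a conjectural uniform Green--Tao theorem for such forms. We prove an averaged substitute, valid whenever the coefficients are smaller than the variables by a power of $x$. It uses the approach of Green and Sawhney \cite{GS} to Type II sums, with concatenation in the sense of Peluse and Prendiville \cite{PP} and Kravitz, Kuca and Leng \cite{KKL}, and Leng's Gowers norm estimate \cite{Le}. Achenjang and Woo \cite{AW} treated a fixed system of linear forms together with a quadratic form in this way. Green and Peluse \cite{GP} averaged over the Gaussian divisors of one highly composite modulus to represent integers by four prime squares, and Theorem \ref{thm:laws}(iii) is in the same spirit. Here we must work with typical members of $\cN_k$, right down to the threshold.

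Section \ref{sec:strategy} states the two main propositions, and Section \ref{sec:lemmas} collects preliminary lemmas. The upper bound is proved in Section \ref{sec:upper}, and the asymptotic for factorial moments in Sections \ref{sec:forms} and \ref{sec:moments}. The theorems are deduced in Sections \ref{sec:laws} and \ref{sec:final}.

\section{Proof Strategy and First Reductions}\label{sec:strategy}

We write $(y)_j=y(y-1)\cdots(y-j+1)$ and
\[
\Pi_k=\frac x{\log x}\frac{(L/2)^{k-1}}{(k-1)!}.
\]
The letter $A$ denotes an arbitrarily large constant and $c$ a small positive one; both may change from line to line. Implied constants may depend on fixed parameters, and are ineffective. If $k\asymp L$, then $\Pi_k\ge x(\log x)^{-O(1)}$, so errors $O(x(\log x)^{-A})$ are negligible.

For $n\in\cN_k$ let
\[
\cR(n)=\{\zeta\in\Z[i]:|\zeta|^2=n,\ \gcd(\Re\zeta,\Im\zeta)=1\},\qquad\#\cR(n)=2^{k+2}.
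\]
Let $I_1(\zeta)$ indicate that $|\Im\zeta|$ is prime, and put $I_2(\zeta)=I_1(\zeta)I_1(i\zeta)$. Then $R_\nu$ is supported on $\bigcup_k\cN_k$, where $R_\nu(n)=\frac1{4\nu}\sum_{\zeta\in\cR(n)}I_\nu(\zeta)$. Define
\[
Y(z,m)=\frac1{2\nu}\sum_{\gamma\in\cR(m)}I_\nu(z\gamma).
\]
If $b$ is a product of $h$ distinct primes congruent to $1\pmod4$ and $(b,m)=1$, unique factorisation gives
\begin{equation}\label{eq:split}
R_\nu(mb)=2^{h-1}\,\E_{z\in\cR(b)}Y(z,m).
\end{equation}
When $h=1$, symmetry under units and conjugation shows that $R_\nu(mb)=Y(z,m)$ for every $z\in\cR(b)$.

Fix $j\ge1$ and put $s=\nu j$. Choose $\gamma_1,\dots,\gamma_j$ independently and uniformly from $\cR(m)$. If $\nu=2$, also put $\gamma_{j+a}=i\gamma_a$ for $1\le a\le j$. Write $\bg=(\gamma_1,\dots,\gamma_s)$ and
\[
\Delta(\bg)=m\prod_{a<a'}\Im(\gamma_a\overline{\gamma_{a'}}).
\]
The function $I_\nu$ is invariant under the $2\nu$th roots of unity, and $\Delta(\bg)\ne0$ exactly when $\gamma_1,\dots,\gamma_j$ are distinct modulo these. Hence, for $m\in\cN_{k'}$,
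\begin{equation}\label{eq:tuples}
(Y(z,m))_j=2^{(k'+2-\nu)j}\,\E_{\bg}\,1_{\Delta(\bg)\ne0}\prod_{a=1}^sI_1(z\gamma_a).
\end{equation}

\subsection{The Upper Bound}
Sieving in the variable $z$ gives the following estimate.

\begin{prop}\label{prop:upper}
Fix $j\ge1$ and $C>0$. Uniformly for $1\le k\le CL$,
\[
\sum_{n\in\cN_k(x)}(R_\nu(n))_j\ll\big(1+L^{O(1)}e^{-ck}\big)\Pi_ku_k^j+\frac x{(\log x)^A}.
\]
\end{prop}

\subsection{The Asymptotic Formula}
When $m$ is smaller than $b$ we can evaluate the factorial moments of $Y$. For $w\ge2$ put
\[
W=\prod_{\ell\le w}\ell,\qquad\fS^{(w)}(n)=\prod_{\ell\le w}\sigma_\ell(n).
\]
The function $\fS^{(w)}$ has period $W$ and is $O((\log w)^2)$.

\begin{prop}\label{prop:moments}
Fix $j,h\ge1$, $\varepsilon>0$ and $0<\eta\le1/2$. Let $k\asymp L$ and $v=2^{1-h}u_k$. Let $\mathcal M$ be any subset of $\cN_{k-h}\cap[x^\varepsilon,x^{1/2-\varepsilon}]$, and let $\mathcal B$ be the set of products of $h$ distinct primes $p\equiv1\pmod4$ with $p>x^\eta$. If $w\ge2$ is fixed and $g:\Z\to[0,1]$ has period $W$, then
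\[
\sum_{m\in\mathcal M}\sum_{\substack{b\in\mathcal B\\b\le x/m}}g(mb)\Big(\E_{z\in\cR(b)}\frac{(Y(z,m))_j}{v^j}-\fS^{(w)}(mb)^j\Big)\ll\big(w^{-c}+o(1)\big)\Pi_k.
\]
The implied constant and $c$ do not depend on $w$.
\end{prop}

Taking $h=1$ and all $j$ gives the Poisson law. For a general $n$ we take $b$ to be the product of the prime factors above $x^\eta$. Then \eqref{eq:split} expresses $R_\nu(n)$ through boundedly many values of $Y$, and the cases $j=1,2$ show that each of them is concentrated.

\section{Some Preliminary Lemmas}\label{sec:lemmas}

\begin{lem}[Sathe--Selberg estimates]\label{lem:SS}
For all $k\ge1$,
\[
\pi_k(x)\ll\frac x{\log x}\frac{(L/2+O(1))^{k-1}}{(k-1)!}.
\]
Uniformly for $k\asymp L$ we have $\pi_k(x)\sim c(k/L)\Pi_k$. If $W$ is fixed and $k/L\to\lambda>0$, then the distribution of $n\in\cN_k(x)$ modulo $W$ tends to the one described in \eqref{eq:model}.
\end{lem}

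\begin{proof}
The first two assertions are in \cite[Section 3]{GSS}. The second comes from the Selberg--Delange method \cite[Chapters II.5--II.6]{Te} applied to
\[
(1+2^{-s})\prod_{p\equiv1\bmod4}\Big(1+\frac{2z}{p^s-1}\Big).
\]
For the third, fix $\gcd(n,W)$ and detect the class of $n$ by characters $\psi$ modulo $W/\gcd(n,W)$. If $\psi$ is non-principal, so is $\psi\chi_4$, and the contribution is negligible. For the principal character, the Euler factor at each $\ell\mid W$ is replaced by one of its two summands. This multiplies the main term by the ratio of that summand to the whole factor at $s=1$, $z=\lambda$, which is the probability given by \eqref{eq:model}.
\end{proof}

We use the following standard form of the prime number theorem for $\Z[i]$. It follows from the zero-free region for Hecke $L$-functions \cite[Section 5.10]{IK}, the Landau--Page argument, and Siegel's bound for Hecke characters \cite{Fo}. The integer $d_0$ is the least positive integer divisible by the exceptional conductor, if there is one.

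\begin{lem}\label{lem:PNT}
There is an integer $d_0=d_0(x)\gg_A(\log x)^A$ with the following property. Let $\exp((\log x)^{9/10})\le X\le x$ and $d\le\exp((\log x)^{1/3})$, with $d_0\nmid d$. Then each invertible class of $\Z[i]$ modulo $d$ contains
\[
\frac{4\operatorname{Li}(X)}{\#(\Z[i]/d)^\times}+O\big(X\exp(-(\log x)^{2/5})\big)
\]
Gaussian primes of norm at most $X$.
\end{lem}

\begin{lem}[The random singular series]\label{lem:S}
Let $\lambda$ lie in a compact subset of $(0,\infty)$. The partial products of $\fS_{\nu,\lambda}$ converge almost surely and in every moment, uniformly in $\lambda$ for the moments, and
\[
\E\,\fS_{\nu,\lambda}^j\le(O(\log2j))^{2j}\qquad(j\ge1).
\]
Almost surely $\fS_{\nu,\lambda}>0$ unless $\sigma_2\sigma_3\sigma_5=0$. Its law is weakly continuous in $\lambda$ and has no atoms in $(0,\infty)$.
\end{lem}

\begin{proof}
We have $\sigma_\ell=1+O(1/\ell)$ and $\E\sigma_\ell=1+O(\ell^{-2})$, and $\sigma_\ell>0$ for $\ell>5$. Hence $\sum_{\ell>5}\log\sigma_\ell$ converges almost surely and in mean square, uniformly in $\lambda$. For $\ell\le j$ use $\sigma_\ell\le(1-1/\ell)^{-2}$, and for $\ell>j$ use $\E\sigma_\ell^j\le\exp(O(j^2/\ell^2))$. This bounds the moments of all partial products, and gives the assertions on convergence and continuity. For $\ell\equiv3\pmod4$ the variable $\sigma_\ell$ takes two values with equal probability. So the last assertion follows from L\'evy's continuity criterion for sums of independent variables \cite[Chapter III.2]{Te}.
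\end{proof}

\begin{lem}\label{lem:Psi}
For $r\ge\nu+1$ the function $\Psi_{\nu,r}$ is continuous, positive, $1$-periodic and non-constant. Moreover
\[
\int_0^1\Psi_{1,r}(t)\,dt=\E\,\fS_1^{\alpha_1}\int_0^1\psi_r(t)\,dt,\qquad\E\,\fS_1^{\alpha_1}>2.28.
\]
\end{lem}

\begin{proof}
Since $r>\alpha_\nu$, the sum over $u$ inside the expectation is $O(\fS_\nu^{\alpha_\nu})$. Continuity follows by dominated convergence, and positivity and periodicity are clear. For $h\in\Z$ and $y=2\pi h/\log2$, unfolding the sum gives
\[
\int_0^1\Psi_{\nu,r}(t)e^{2\pi iht}\,dt=\frac{\kappa_\nu\,\Gamma(r-\alpha_\nu-iy)}{r!\log2}\prod_\ell\E\,\sigma_\ell^{\alpha_\nu+iy}.
\]
The factors are $1+O_y(\ell^{-2})$, and each is a sum of two terms of different absolute values. Indeed, for odd $\ell$ the larger value of $\sigma_\ell$ has probability at least $1/2$, and for $\ell=2$, $\nu=1$ we have $2^{\alpha_1}\ne2$. So no Fourier coefficient vanishes.

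The same calculation for $\psi_r$, with $h=0$, gives the stated identity. For $\nu=1$ one checks that $\E\sigma_\ell\ge1$, so $\E\sigma_\ell^{\alpha_1}\ge1$ for all $\ell$. The factors at $\ell=2,3,5$ are $1.628\ldots$, $1.251\ldots$ and $1.139\ldots$.
\end{proof}

\section{Auxiliary estimates and the upper bound}\label{sec:upper}

For a fixed $B>0$ and $w\ge1$ put
\[
E_w(\bg)=\sum_{\substack{d\mid\Delta(\bg),\ d>w\\P^+(d)\le(\log x)^2}}\frac{\mu^2(d)B^{\omega(d)}}d.
\]
If $m\le x$ and $\Delta(\bg)\ne0$, then $\Delta(\bg)$ has $O(\log x)$ prime factors, so
\begin{equation}\label{eq:Ew}
\prod_{\ell\mid\Delta(\bg),\ \ell>w}\Big(1+\frac B\ell\Big)\le(1+E_w(\bg))\Big(1+O\Big(\frac1{\log x}\Big)\Big).
\end{equation}
For fixed $W$, call $m$ \emph{rich} if every invertible class of $\Z[i]$ modulo $W$ contains a Gaussian prime factor of $p$ for at least $\sqrt L$ primes $p\,\|\,m$.

\begin{lem}[Average of the singular series]\label{lem:average}
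Let $0\le k\le CL$, $x^{1/L}\le X\le x$ and $\theta=1-1/\log X$. Let $\sum'$ run over $m\in\cN_k$ with $P^+(m)\le X$. Then, uniformly for $w\ge1$,
\[
\sideset{}{'}\sum_m\frac1{m^\theta}\ll\frac{(L/2)^k}{k!},\qquad
\sideset{}{'}\sum_m\frac{\E_{\bg}E_w(\bg)}{m^\theta}\ll\frac{(L/2)^k}{k!}\big(w^{-c}+L^{O(1)}e^{-ck}\big).
\]
If $k\asymp L$, the integers that are not rich contribute $o((L/2)^k/k!)$ to the first sum.
\end{lem}

\begin{proof}
Fix $e_0\in\{0,1\}$, the exponent of $2$ in $m$. Draw $k$ prime powers $p^e$ independently, with $p\equiv1\pmod4$ and $p\le X$, and with probability $p^{-e\theta}/S$. Here
\[
S=\tfrac12\log\log X+O(1),\qquad\text{so}\qquad S\sim L/2,\quad S^k\ll(L/2)^k.
\]
For each draw choose a random Gaussian prime $\varpi\mid p$. Form each of $\gamma_1,\dots,\gamma_j$ by multiplying a random unit, $(1+i)^{e_0}$, and one factor $\varpi^e$ or $\overline\varpi^{\,e}$ for each draw, all choices being independent. Every $m$ in the sum arises from $k!$ orderings of distinct primes. Hence each sum in the lemma is $\ll(L/2)^k/k!$ times the corresponding expectation in this model.

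This proves the first estimate. By Lemma \ref{lem:PNT}, a draw has $e=1$ and $\varpi$ in a given invertible class modulo $W$ with probability $\gg_W1$. The law of large numbers gives the last assertion.

For the second estimate it suffices to show that
\begin{equation}\label{eq:divprob}
\P(d\mid\Delta(\bg))\ll d^{-c}+e^{-ck}
\end{equation}
for odd squarefree $d$ with $P^+(d)\le(\log x)^2$, because the sum of $B^{\omega(d)}/d$ over such $d$ is $L^{O(1)}$. If $d>(\log x)^3$, then $d$ has a divisor in $(\log x,(\log x)^3]$, and $(\log x)^{-c}\le e^{-ck/C}$. We may therefore assume that $d\le(\log x)^3$.

The number $\Delta(\bg)$ is a product of $O(1)$ factors. Each is $\pm m$ or is $\Im(\gamma\overline{\gamma'})$, where $\gamma,\gamma'$ are formed with independent choices. So if $d\mid\Delta(\bg)$, there is a divisor $d'\ge d^c$ of $d$ such that either $d'\mid m$, or $(d',m)=1$ and $d'$ divides one of the numbers $\Im(\gamma\overline{\gamma'})$. In the first case the prime factors of $d'$ come from different draws, so
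\[
\P(d'\mid m)\le\prod_{\ell\mid d'}O\Big(\frac k{S\ell}\Big)\ll(d')^{-1/2}.
\]

For the second case, call a draw useful for $(\gamma,\gamma')$ if $e=1$, $p>\exp((\log x)^{9/10})$, and $\gamma,\gamma'$ receive conjugate factors. This has probability $1/20+o(1)$. Thus, outside an event of probability $O(e^{-ck})$, every pair has a useful draw. Condition on the position of the first useful draw and on all the other draws. Then $\gamma\overline{\gamma'}=\varpi^2\beta$ with $\beta$ fixed, and we may assume that $\beta$ is invertible modulo $d'$.

By Lemma \ref{lem:PNT} and partial summation, $\varpi$ lies in each invertible class modulo $d'$ with probability $O(1/\#(\Z[i]/d')^\times)$. For $\ell\mid d'$, the congruence $\Im(\varpi^2\beta)\equiv0\pmod\ell$ defines at most two lines, and so holds for a proportion at most $2/(\ell-1)$ of the invertible classes. The probability is again $O((d')^{-1/2})$. Summing over $d'\mid d$ proves \eqref{eq:divprob}.
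\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We have $R_\nu(n)\le2^k\le(\log x)^{O(1)}$. There are $O(x(\log x)^{-A})$ integers $n\le x$ with $P^+(n)\le x^{1/L}$ or $P^+(n)^2\mid n$, and we discard them. Write the others as $n=mp$, where $p=P^+(n)$ and $m\in\cN_{k-1}$, and use \eqref{eq:split} and \eqref{eq:tuples}.

Fix $m$ and $\bg$ with $\Delta(\bg)\ne0$. For $\ell\nmid2\Delta(\bg)$, the zeros of $|z|^2\prod_a\Im(z\gamma_a)$ modulo $\ell$ form $s+1+\chi_4(\ell)$ distinct lines through the origin, together with the origin. Sieve the disc $|z|^2\le x/m$ by the primes up to $(x/m)^{1/100}$, as in \cite[Lemma 4.2]{Sa}. The number of $z$ for which $|z|^2$ and all the $|\Im(z\gamma_a)|$ are prime is
\[
\ll\frac{x/m}{(\log(x/m))^{s+1}}\prod_{\ell\mid\Delta(\bg)}\Big(1+\frac B\ell\Big)
\ll\frac{x/m}{(\log(x/m))^{s+1}}\big(1+E_1(\bg)\big)
\]
for a suitable $B=B(s)$. The $O((x/m)^{2/3})$ points at which one of these primes is a sieving prime are absorbed in this bound.

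Split the $m$ into ranges $x^{1/(2V)}<x/m\le x^{1/V}$, where $V\le L$ is a power of two, and put $X=x^{1/V}$. In such a range $P^+(m)\le X$ and $m\ge X^{V-1}$, so $1/m\le e^{1-V}m^{-\theta}$. By Lemma \ref{lem:average}, the total is
\[
\ll\sum_VV^{s+1}e^{-V}\,\frac{2^{jk}x}{(\log x)^{s+1}}\frac{(L/2)^{k-1}}{(k-1)!}\big(1+L^{O(1)}e^{-ck}\big).
\]
The sum over $V$ converges, and the proposition follows.
\end{proof}

\section{Linear forms with large coefficients}\label{sec:forms}

Let $N=\lceil\sqrt x\,\rceil$ and $Q=\exp((\log N)^{1/10})$. For $y\in\Z$, let $\Lambda'(y)=\log|y|$ if $|y|$ is prime and $\Lambda'(y)=0$ otherwise. Put
\[
\Lambda_w(y)=\prod_{\ell\le w}\frac\ell{\ell-1}1_{\ell\nmid y}.
\]
Our one deep input is the following estimate.

\begin{thm}[Leng]\label{thm:leng}
For fixed $d\ge2$ and $A>0$, we have $\|\Lambda'-\Lambda_Q\|_{U^d[N]}\ll(\log N)^{-A}$.
\end{thm}

\begin{proof}
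This is proved in \cite[Section 5]{Le}, using \cite{LSS}, with a Siegel correction to $\Lambda_Q$. The correction is removed by \cite[Theorem 2.5]{TT} and Siegel's theorem. Prime powers are negligible. See also \cite[Section 4]{GS}.
\end{proof}

\begin{prop}\label{prop:forms}
Fix $s\ge1$ and $\varepsilon,C>0$, and let $x^\varepsilon\le M\le x^{1/2-\varepsilon}$. Let $\mathcal T$ be a set of tuples $\bg\in\cR(m)^s$ with $\Delta(\bg)\ne0$, where $m=m(\bg)\in[M,2M)$ has at most $CL$ distinct prime factors. For every $\phi:\Z[i]\to[-1,1]$,
\[
\sum_{\bg\in\mathcal T}\Big|\sum_{|z|^2\le x/m}\phi(z)\Big(\prod_{a=1}^s\Lambda'(\Im z\gamma_a)-\prod_{a=1}^s\Lambda_Q(\Im z\gamma_a)\Big)\Big|\ll\frac x{(\log x)^A}.
\]
\end{prop}

We first prove the concatenation estimate that we need. The argument is a version of the one in \cite{KKL}.

Let $G$ be a finite abelian group, let $f:G\to[-1,1]$, and write $\partial_hf(y)=f(y)f(y+h)$. For a probability measure $\mu$ on $G$, let $\mu^\circ$ be the law of the difference of two independent samples. Define
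\[
[f]_{\mu_1,\dots,\mu_t}=\E_{y\in G}\,\E_{h_a\sim\mu_a^\circ}\,\partial_{h_1}\cdots\partial_{h_t}f(y).
\]
This lies in $[0,1]$ and is symmetric in the measures. If every $\mu_a$ is the uniform measure $\mathbf u$, it equals $\|f\|_{U^t(G)}^{2^t}$. Suppose that $g_1,\dots,g_t$ are $1$-bounded functions of $(y_1,\dots,y_t)$ and that $g_a$ does not depend on $y_a$. Then $t$ applications of the Cauchy--Schwarz inequality give, for each $y$,
\begin{equation}\label{eq:box}
\Big|\E_{y_a\sim\mu_a}f\Big(y+\sum_ay_a\Big)\prod_ag_a\Big|^{2^t}\le P(y):=\E_{y_a^{(0)},y_a^{(1)}\sim\mu_a}\prod_{\omega\in\{0,1\}^t}f\Big(y+\sum_ay_a^{(\omega_a)}\Big).
\end{equation}
Here $P(y)\ge0$ and $\E_yP(y)=[f]_{\mu_1,\dots,\mu_t}$.

\begin{lem}[Concatenation]\label{lem:concat}
Let $T$ be a power of two, let $\mathcal K\ge1$, and let $(\mu_1,\dots,\mu_t)$ be a random tuple of probability measures on $G$. Suppose that, for each $a$, the convolution $\rho$ of $T$ independent copies of $\mu_a$ satisfies $\E\sum_{\chi\in\widehat G}|\widehat\rho(\chi)|^2\le\mathcal K$. Then
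\[
\E[f]_{\mu_1,\dots,\mu_t}\le\mathcal K\,\|f\|_{U^d(G)}^c,
\]
where $d\ge2$ and $c>0$ depend only on $t$ and $T$.
\end{lem}

\begin{proof}
For $X,X'\in[0,1]$ write $X\preceq X'$ if $X\le\mathcal K(X')^c$ for some $c=c(t,T)\in(0,1]$. This relation is transitive, because $X\le X^{1/2}$. Let primes denote an independent copy of the tuple. We claim that, for any random tuple,
\begin{equation}\label{eq:step}
\E[f]_{\mu_1,\dots,\mu_t}\preceq\E[f]_{\mu_1,\dots,\mu_{t-1},\mu_1',\dots,\mu_{t-1}',\,\mu_t*\mu_t'}.
\end{equation}

Indeed, $[f]_{\mu_1,\dots,\mu_t}=\E_yf(y)D(y)$, where
\[
D(y)=\E_{h_a\sim\mu_a^\circ}\prod_{\omega\ne0}f(y+\omega\cdot h).
\]
By Cauchy--Schwarz, the square of the left side of \eqref{eq:step} is at most $\E\,\E_yD(y)D'(y)$. For $a<t$ write $h_a=\tilde y_a-y_a$ and $h_a'=\tilde y_a'-y_a'$ as differences of independent samples. Fix $h_t$, $h_t'$ and all the $\tilde y_a,\tilde y_a'$, and translate $y$ by $\sum_{a<t}(y_a+y_a')$. A factor of $D$ with $\omega_a=1$ for some $a<t$ is now independent of $y_a$, and similarly for $D'$. The two remaining factors give
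\[
\Phi\Big(y+\sum_{a<t}(y_a+y_a')\Big),\qquad\Phi(y)=f(y+h_t)f(y+h_t').
\]
Apply \eqref{eq:box} to $\Phi$, and then Jensen's inequality. Since $h_t'-h_t$ has law $(\mu_t*\mu_t')^\circ$, we obtain \eqref{eq:step}. When $t=1$, the appeal to \eqref{eq:box} is not needed.

Applying \eqref{eq:step} $\log_2T$ times gives $\E[f]_{\mu_1,\dots,\mu_t}\preceq\E[f]_{\boldsymbol\mu,\rho}$. Here $\boldsymbol\mu$ consists of $T$ independent copies of the block $(\mu_1,\dots,\mu_{t-1})$, and $\rho$ is the convolution of the corresponding copies of $\mu_t$. For any $g$,
\[
[g]_\rho=\sum_\chi|\widehat g(\chi)|^2|\widehat\rho(\chi)|^2\le[g]_{\mathbf u,\mathbf u}^{1/2}\sum_\chi|\widehat\rho(\chi)|^2.
\]
Averaging over the derivatives $g$ of $f$ along $\boldsymbol\mu$ shows that
\[
[f]_{\boldsymbol\mu,\rho}\le[f]_{\boldsymbol\mu,\mathbf u,\mathbf u}^{1/2}\sum_\chi|\widehat\rho(\chi)|^2.
\]
The left side is at most its square root. Cauchy--Schwarz and the hypothesis therefore give $\E[f]_{\boldsymbol\mu,\rho}\preceq\E[f]_{\boldsymbol\mu,\mathbf u,\mathbf u}$.

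This proves the case $t=1$. For $t>1$ we use induction. Fix all blocks but one, apply the lemma for $t-1$ to the derivatives of $f$ along all the other measures, and use Jensen's inequality. This replaces one block by a bounded number of copies of $\mathbf u$. Doing so for each of the $T$ blocks completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}]
By telescoping, we may replace the difference of products by $\prod_af_a(\Im z\gamma_a)$. Here $|f_a|\le1$ and, after reordering,
\[
f_1=f:=(\Lambda'-\Lambda_Q)1_{[-N,N]}/\log x.
\]
Each $m$ gives at most $(\log x)^{O(1)}$ tuples, so $\#\mathcal T\le M(\log x)^{O(1)}$. We may assume that $\#\mathcal T\ge M(\log x)^{-A}$, since otherwise the bound is trivial. Below, exponents $O(1)$ may depend on $A$.

Choose $\bg,\bg'$ independently and uniformly from $\mathcal T$. Write $(\bg,\bg')=(\beta_0,\dots,\beta_t)$, with $t=2s-1$. Replace the absolute values by signs, and apply Cauchy--Schwarz in $z$ to remove $\phi$. It then suffices to show that $\E|\Omega|\ll(\log x)^{-A'}$ for every fixed $A'$, where
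\[
\Omega=\E_{z\in\mathcal D}\,f(\Im z\beta_0)\prod_{a=1}^tF_a(\Im z\beta_a).
\]
Here $|F_a|\le1$, and $\mathcal D$ is the set of Gaussian integers with $|z|^2\le x/\max(m,m')$.

Let $H=\lfloor\sqrt x/(M(\log x)^{A'})\rfloor$, so that $H\ge x^{\varepsilon/2}$. Translating $z$ by $\sum_ah_a\overline{\beta_a}$, with $1\le h_a\le H$, changes $\Omega$ by $O((\log x)^{-A'})$. After this translation the factor $F_a$ does not depend on $h_a$, and the argument of $f$ is
\[
\Im z\beta_0+\sum_ah_aq_a,\qquad q_a=\Im(\beta_0\overline{\beta_a}),\quad|q_a|\le2M.
\]
These arguments lie in $[-2N,2N]$, so we may regard $f$ as a function on $G=\Z/10N\Z$. Let $\mu_a$ be the law of $hq_a$, with $h$ uniform in $[1,H]$ and $q_a$ fixed.

As $\beta_0$ has coprime coordinates, the points of $\mathcal D$ with a given value of $\Im z\beta_0$ differ by integer multiples of $\overline{\beta_0}$. Each value is therefore taken by $O(\sqrt x/M)$ points, a proportion $O(1/N)$ of $\mathcal D$. Averaging over the $h_a$ and using \eqref{eq:box}, we find
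\begin{equation}\label{eq:Omega}
|\Omega|\ll(\log x)^{-A'}+[f]_{\mu_1,\dots,\mu_t}^{1/2^t}.
\end{equation}

It remains to verify the hypothesis of Lemma \ref{lem:concat}. Suppose first that $\beta_a$ comes from $\bg$. Then $q_a\ne0$, and $\beta_0\overline{\beta_a}=y+iq_a$ gives $(m-y)(m+y)=q_a^2$. So a value $q$ of $q_a$ allows at most $\tau(q^2)$ values of $m$. If instead $\beta_a$ comes from $\bg'$, then $\beta_0$ and $q_a$ leave $O(1)$ choices for $\beta_a$, and hence for $m'$. In both cases
\[
\P(q_a=0)\ll\frac{(\log x)^{O(1)}}M,\qquad\P(q_a=q)\ll\frac{\tau(q^2)(\log x)^{O(1)}}M\quad(q\ne0).
\]
Put $X=q_a(h-h')$, with $h,h'$ independent and uniform in $[1,H]$. Then $|X|\le2MH$, and
\[
\P(X=0)\le x^{-\varepsilon/3},\qquad\P(X=y)\ll\frac{\tau(y)^3(\log x)^{O(1)}}{MH}\quad(y\ne0).
\]

Let $T\ge2/\varepsilon$ be a fixed power of two, and let $X_1,\dots,X_T$ be independent copies of $X$. Their sum vanishes in $G$ only if it vanishes in $\Z$. In that case either all of them are zero or at least two are non-zero. Conditioning on all but two of them, and using Parseval's identity and Cauchy--Schwarz, we obtain
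\[
\E\sum_\chi|\widehat\rho(\chi)|^2=10N\,\P(X_1+\dots+X_T=0)
\ll N\,\P(X=0)^T+N\sum_{y\ne0}\P(X=y)^2\ll(\log x)^{O(1)}.
\]
The last exponent depends on $A'$, but $t$ and $T$ do not. Lemma \ref{lem:concat} gives
\[
\E[f]_{\mu_1,\dots,\mu_t}\ll(\log x)^{O(1)}\|f\|_{U^d(G)}^c.
\]
By Theorem \ref{thm:leng}, applied to the positive and negative halves of $f$, this is smaller than every power of $1/\log x$. Inserting it in \eqref{eq:Omega} finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:moments}}\label{sec:moments}

Let $\mathcal Z_m=\{z\in\Z[i]:|z|^2\in\mathcal B,\ |z|^2\le x/m\}$. Each $b$ corresponds to $2^{h+2}$ such points. A sieve gives $\#\mathcal Z_m\ll x/(m\log x)$. So Lemma \ref{lem:average}, with $X=x$, shows that $\sum_{m\in\mathcal M}\#\mathcal Z_m\ll\Pi_k$. For a function $F$ on $\Z$ put
\[
\Sigma(F)=2^{-h-2}\sum_{m\in\mathcal M}\E_{\bg}\,1_{\Delta(\bg)\ne0}\sum_{z\in\mathcal Z_m}g(m|z|^2)\prod_{a=1}^sF(\Im z\gamma_a).
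\]
By \eqref{eq:tuples}, the sum involving $(Y)_j/v^j$ equals $\Sigma(F)$, where $F(y)$ is $\frac12\log x$ if $|y|$ is prime and $0$ otherwise.

\subsection*{Passing to $\Lambda_Q$}
For each $\bg$, only $O((x/m)(\log x)^{-A})$ points $z$ have $|\Im z\gamma_a|<\sqrt x(\log x)^{-A}$ for some $a$. At all other points $F=(1+o(1))\Lambda'$. Now split $m$ into dyadic ranges and classes modulo $W$, so that the weight on $z$ does not depend on $m$ apart from the disc. Since $g\ge0$, Proposition \ref{prop:forms} gives
\[
\Sigma(F)=(1+o(1))\Sigma(\Lambda_Q)+O(x(\log x)^{-A}).
\]

\subsection*{Passing to $\Lambda_w$}
Fix $m$ and $\bg$. For $w<\ell\le Q$, let $\vartheta_\ell$ be the proportion of invertible classes $z$ modulo $\ell$ with $\ell\mid\prod_a\Im z\gamma_a$. Always $\vartheta_\ell\le s/(\ell-1)$, and $\vartheta_\ell=s/(\ell-\chi_4(\ell))$ if $\ell\nmid\Delta(\bg)$. Put
\[
\Theta(\bg)=\prod_{w<\ell\le Q}(1-\vartheta_\ell)(1-1/\ell)^{-s}.
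\]
We claim that
\begin{equation}\label{eq:brun}
\sum_{z\in\mathcal Z_m}g(m|z|^2)\Big(\prod_a\Lambda_Q(\Im z\gamma_a)-\Theta(\bg)\prod_a\Lambda_w(\Im z\gamma_a)\Big)\ll\frac x{m(\log x)^A}.
\end{equation}

To see this, fix the class of $z$ modulo $W$. Sieve by the primes in $(w,Q]$, using the Bonferroni inequalities truncated at $J=\lfloor L^2\rfloor$ prime factors. The moduli $dW$ that occur are at most $\exp((\log x)^{1/9})$, and the truncation error is $\ll(x/m)(sL)^J/J!$.

If $d_0\nmid dW$, apply Lemma \ref{lem:PNT} to the Gaussian prime factor of $z$ of largest norm. It shows that $\mathcal Z_m$ is equidistributed in the invertible classes modulo $dW$, with error $O((x/m)\exp(-(\log x)^{2/5})\log x)$ in each class. The sum of these errors is negligible.

If $d_0\mid dW$, count all lattice points of the disc with $d\mid\prod_a\Im z\gamma_a$. This bounds both the actual and the expected count by $O((x/m)(2s)^{\omega(d)}/d)$. The sum over these $d$ is $\ll(x/m)d_0^{-1/2}(\log x)^{O(1)}$, which is also negligible. This proves \eqref{eq:brun}.

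By \eqref{eq:Ew} we have $|\Theta(\bg)-1|\ll1/w+E_w(\bg)+1/\log x$, for a suitable $B$. As $\Lambda_w\ll\log w$, Lemma \ref{lem:average} gives
\[
\Sigma(\Lambda_Q)-\Sigma(\Lambda_w)\ll(\log w)^s(w^{-c}+o(1))\Pi_k,
\]
which is acceptable after decreasing $c$.

\subsection*{Evaluating $\Sigma(\Lambda_w)$}
Since $\P(\Delta(\bg)=0)\ll2^{-k}$, we may drop the condition $\Delta(\bg)\ne0$ at a cost of $o(\Pi_k)$. The average over $\bg$ then becomes
\[
\big(\E_{\gamma\in\cR(m)}F_w(z\gamma)\big)^j,
\]
where $F_w(\zeta)=\Lambda_w(\Im\zeta)$ if $\nu=1$, and $F_w(\zeta)=\Lambda_w(\Im\zeta)\Lambda_w(\Re\zeta)$ if $\nu=2$. By Lemma \ref{lem:average} we may assume that $m$ is rich. It remains to prove that, uniformly for such $m$,
\begin{equation}\label{eq:local}
\E_{\gamma\in\cR(m)}F_w(z\gamma)=\fS^{(w)}(n)+o(1),\qquad n=m|z|^2.
\end{equation}

Let $\mathcal U=\{\overline\zeta/\zeta:\zeta\in(\Z[i]/W)^\times\}$. Choosing between $\varpi$ and $\overline\varpi$ at a prime $p\,\|\,m$ with $p>w$ multiplies $\gamma$ by $1$ or $\overline\varpi/\varpi$, with equal probability. As $m$ is rich, the product of these factors has mean $o(1)$ under each non-trivial character of $\mathcal U$. So, up to $o(1)$, we may multiply $z\gamma$ by a uniform element of $\mathcal U$, and also by a random unit.

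The group $\mathcal U$ is trivial modulo $2$. Modulo an odd prime it is the full group of elements of norm one, which contains the units. Hence the primes $\ell\le w$ behave independently, and there are three cases.
\begin{itemize}
\item If $\ell\nmid2n$, then $z\gamma$ is uniform on the $\ell-\chi_4(\ell)$ points of norm $n$ modulo $\ell$. Exactly $2\xi_\ell(n)$ of them lie on each axis.
\item If $\ell\mid n$, including the case $\ell=2$, then $z\gamma$ is non-zero modulo $\ell$ and has norm zero. So neither coordinate is divisible by $\ell$.
\item If $\ell=2$ and $n$ is odd, then exactly one coordinate is odd, each with probability $1/2$.
\end{itemize}
In every case the local mean is $\sigma_\ell(n)$. This proves \eqref{eq:local} and the proposition.\qed

\section{Proof of Theorem \ref{thm:laws}: the Limit Laws}\label{sec:laws}

Part (i) is the case $j=1$ of Proposition \ref{prop:upper}. From now on $\lambda>1$. For fixed $h\ge1$ and $\varepsilon>0$, and large $x$, the multinomial theorem gives
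\begin{equation}\label{eq:smallm}
\frac x{\log x}\sum_{\substack{m\in\cN_{k-h}\\m<x^\varepsilon}}\frac1m\ll\frac x{\log x}\frac{(\frac12(L+\log\varepsilon)+O(1))^{k-h}}{(k-h)!}\ll\varepsilon\Pi_k,
\end{equation}
with implied constants independent of $\varepsilon$.

\subsection*{The Poisson law}
Let $\mathcal D_{k,\varepsilon}$ be the set of $n=mp\le x$ with $m\in\cN_{k-1}\cap[x^\varepsilon,x^{1/2-\varepsilon}]$, $p\equiv1\pmod4$ and $p>\sqrt x$. By Lemma \ref{lem:SS}, uniformly for $\varepsilon\le y\le1/2$,
\[
\pi_{k-1}(x^y)\sim2\lambda\,y^{\lambda-1}x^{y-1}\pi_k(x).
\]
The prime number theorem and partial summation give
\begin{equation}\label{eq:Dsize}
\#\mathcal D_{k,\varepsilon}\sim\sum_m\frac x{2m\log(x/m)}\sim\pi_k(x)\,\lambda\int_\varepsilon^{1/2-\varepsilon}\frac{y^{\lambda-1}}{1-y}\,dy.
\end{equation}
The same calculation for $x^{1/2-\varepsilon}<m\le x^{1/2}$, together with \eqref{eq:smallm}, shows that only $O(\varepsilon\Pi_k)$ other members of $\cN_k(x)$ have $P^+(n)>\sqrt n$.

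Apply Lemma \ref{lem:SS} to $m$, and the prime number theorem in progressions to $p$. This shows that the distribution of $n\in\mathcal D_{k,\varepsilon}$ modulo $W$ tends to that of \eqref{eq:model}. Now use Proposition \ref{prop:moments} with $h=1$, $\eta=1/2$ and $g=1$, and let $w\to\infty$ after $x\to\infty$. By Lemma \ref{lem:S},
\begin{equation}\label{eq:Dmoments}
\E_{n\in\mathcal D_{k,\varepsilon}}(R_\nu(n))_j\sim u_k^j\,\E\,\fS_{\nu,\lambda}^j\qquad(j\ge1).
\end{equation}
No assumption on the size of $u_k$ has been used so far.

If $u_k\to u\in(0,\infty)$, then $\lambda=\lambda_\nu$. The limits in \eqref{eq:Dmoments} are the factorial moments of a Poisson variable with random mean $u\fS_\nu$. By Lemma \ref{lem:S}, the series $\sum_jy^j\E\,\fS_\nu^j/j!$ converges for every $y$. The Bonferroni inequalities therefore give
\[
\P_{n\in\mathcal D_{k,\varepsilon}}(R_\nu(n)=r)\to\sum_{j\ge r}\frac{(-1)^{j-r}u^j\,\E\,\fS_\nu^j}{r!\,(j-r)!}=\E\Big[\frac{(u\fS_\nu)^r}{r!}e^{-u\fS_\nu}\Big].
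\]
Combining this with \eqref{eq:Dsize} and letting $\varepsilon\to0$ proves (ii).

\subsection*{Concentration}
Suppose that $u_k\to\infty$, and fix a small $\eta>0$. Write $n=mb$, where $P^+(m)\le x^\eta$ and all prime factors of $b$ exceed $x^\eta$. By Lemma \ref{lem:SS},
\[
\sum_{n\in\cN_k(x)}\log m\ll\Pi_k+\sum_{\substack{p\le x^\eta\\p^e\le\sqrt x}}\pi_{k-1}(x/p^e)\log p^e+x^{4/5}\ll\eta\,\Pi_k\log x.
\]
So $m>x^{1/3}$ has probability $O(\eta)$. By \eqref{eq:smallm} and a sieve bound for $b$, the event $m<x^\varepsilon$ has probability $O_\eta(\varepsilon)$. Among the remaining $n$, those for which $b$ is $1$ or is not squarefree have probability $o(1)$.

All other $n$ fall into at most $1/\eta$ families, according to $h=\omega(b)$. Each family has the form considered in Proposition \ref{prop:moments}. Within one family, put $Y=Y(z,m)$ and $\mathfrak s=\fS^{(w)}(n)$. By \eqref{eq:split} and Jensen's inequality,
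\[
\Big(\frac{R_\nu(n)}{u_k}-\mathfrak s\Big)^2\le\E_z\Big(\frac Yv-\mathfrak s\Big)^2
=\E_z\Big[\Big(\frac{(Y)_2}{v^2}-\mathfrak s^2\Big)-2\mathfrak s\Big(\frac Yv-\mathfrak s\Big)+\frac Y{v^2}\Big].
\]
Apply Proposition \ref{prop:moments} to the three terms, taking $g$ proportional to $\fS^{(w)}$ in the second. Since $v\to\infty$, the sum over the family is
\[
\ll_{\eta,\varepsilon}\big(w^{-c}(\log w)^2+o(1)\big)\Pi_k.
\]
Choosing first $\eta$ and then $\varepsilon$ small, we conclude that for every $y>0$,
\[
\lim_{w\to\infty}\limsup_{x\to\infty}\P\big(|R_\nu(n)/u_k-\fS^{(w)}(n)|>y\big)=0.
\]
Lemmas \ref{lem:SS} and \ref{lem:S} now give (iii).\qed

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Passing to subsequences, assume that $k/L\to\lambda$. Below the threshold, use part (i). Above it, part (iii) shows that the proportion of $n$ with $R_\nu(n)>0$ is at least $\P(\fS_{\nu,\lambda}>0)-o(1)$. For $\nu=1$ this probability is $1$.

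For $\nu=2$ and $n\in\cN_k$, the stated congruences are equivalent to $\sigma_2(n)\sigma_3(n)\sigma_5(n)>0$. By Lemmas \ref{lem:SS} and \ref{lem:S}, the proportion of $n$ satisfying them tends to $\P(\fS_{2,\lambda}>0)$. Finally, if $n=p^2+q^2$ violates them, then $\min(p,q)\le5$, and there are only $O(\sqrt x)$ such $n$.
\end{proof}

\section{Proofs of Theorems \ref{thm:order}, \ref{thm:asymp} and \ref{thm:tail}}\label{sec:final}

We first show that only boundedly many values of $k$ matter.

\begin{lem}\label{lem:localise}
Let $L\le K\ll L$ and $u_K\gg1$, and let $j$ be fixed with $2^j\ge5K/(2L)$. For every fixed integer $T\ge0$,
\[
\sum_{k\ge K+T}\pi_k(x)\ll(2/3)^T\Pi_K,\qquad
\sum_{k\le K-T}\sum_{n\in\cN_k(x)}(R_\nu(n))_j\ll\big((4/5)^T+o(1)\big)\Pi_Ku_K^j,
\]
with implied constants independent of $T$.
\end{lem}

\begin{proof}
The first estimate follows from the upper bound in Lemma \ref{lem:SS}. For $1\le k\le K$,
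\[
\frac{\Pi_{k+1}u_{k+1}^j}{\Pi_ku_k^j}=\frac{2^jL}{2k}\ge\frac54.
\]
Sum Proposition \ref{prop:upper} over $k$. The factor $L^{O(1)}e^{-ck}$ is bounded for $k\ge K/2$, and for $k<K/2$ it is absorbed by the geometric decay.
\end{proof}

For $k=\lambda_\nu L+O(1)$, Lemma \ref{lem:SS} and Stirling's formula give
\begin{equation}\label{eq:stirling}
\pi_k(x)\sim\kappa_\nu\,u_k^{-\alpha_\nu}\,\Xi_\nu(x).
\end{equation}
Here we used that $\lambda_\nu\log(e/(2\lambda_\nu))$ equals $-\delta$ for $\nu=1$, and $-2-2\delta$ for $\nu=2$. With $K=\lfloor\lambda_\nu L\rfloor$, the hypotheses of Lemma \ref{lem:localise} hold for $j=\nu+1$.

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
The properties of $\Psi_{\nu,r}$ are in Lemma \ref{lem:Psi}. Passing to subsequences, assume that $\lambda_\nu L$ converges modulo $1$ to some $t$, and take $K=\lfloor\lambda_\nu L\rfloor$. If $R_\nu(n)=r\ge\nu+1$, then $(R_\nu(n))_{\nu+1}\ge1$. So by Lemma \ref{lem:localise}, the values of $k$ with $|k-K|\ge T$ contribute $O(((4/5)^T+o(1))\Xi_\nu(x))$. For the other $k$, the numbers $u_k$ approach consecutive elements of $2^{\Z-t}$, and we apply Theorem \ref{thm:laws}(ii) and \eqref{eq:stirling}. Letting $T\to\infty$ gives the result.
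\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
By Lemma \ref{lem:Psi}, there is a $t$ with $\Psi_{1,r}(t)>2.28\,\psi_r(t)$. Let $x\to\infty$ with $L/\log2\equiv t\pmod1$, and apply Theorem \ref{thm:asymp}. It remains to note that
\[
\varrho_1=\frac1e\sum_{h\ge0}\frac{\lambda_1}{\lambda_1+h}2^{-h}>0.53,\qquad0.53\times2.28>\frac65.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
For $r\ge\nu+1$, the lower bound follows from Theorem \ref{thm:asymp}. The upper bound follows from Lemma \ref{lem:localise} with $T=0$, and \eqref{eq:stirling}.

The bound $N_{2,2}(x)\ll x/(\log x)^3$ follows from Rieger's estimate for the off-diagonal solutions \cite{Ri}; see also \cite[Proposition 2.1]{Gou}. For the lower bound, take $|k-2L|\le\sqrt L$. Then $u_k\to0$, because $2\log2<2$. We have
\[
2\cdot1_{R_2=2}\ge(R_2)_2-(R_2)_3.
\]
Hence \eqref{eq:Dsize} and \eqref{eq:Dmoments}, with $\varepsilon=1/10$, show that $\gg\Pi_ku_k^2$ members of $\cN_k(x)$ have $R_2(n)=2$. Summing over these $k$ gives
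\[
N_{2,2}(x)\gg\frac x{(\log x)^5}\sum_{|k-2L|\le\sqrt L}\frac{(2L)^{k-1}}{(k-1)!}\gg\frac x{(\log x)^3}.
\]

Finally let $\nu=1$. The prime number theorem gives $\sum_{n\le x}R_1(n)=\frac\pi2x/\log x+O(x/(\log x)^2)$. Up to this error, the two differences in the theorem are
\[
\sum_{r\ge2}(r-1)N_{1,r}(x)\qquad\text{and}\qquad\sum_{r\ge2}rN_{1,r}(x).
\]
Both are at least $N_{1,2}(x)\gg\Xi_1(x)$. For the upper bound, put $K=\lfloor\lambda_1L\rfloor$. When $k\le K$, use $r\le(r)_2$ and Lemma \ref{lem:localise}. When $K<k\le3L$, use Proposition \ref{prop:upper} with $j=1$; the numbers $\Pi_ku_k$ decrease geometrically, with ratio $L/k\le\log2$. When $k>3L$, use $R_1(n)\le2^k$ and Lemma \ref{lem:SS}, which give a contribution $O(x(\log x)^{-5/4})$. The total is $O(\Xi_1(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Here $\lambda_\nu-o(1)\le\lambda\ll1$ and $1\le u_K/r<2$. Passing to subsequences, assume that $\lambda$ and $u_K/r$ converge. By Lemma \ref{lem:S}, the series in the theorem converges uniformly, is a continuous function of these two parameters, and is bounded away from zero.

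Fix $j$ as in Lemma \ref{lem:localise}. Since $1_{R_\nu\ge r}\le(R_\nu)_j/(r)_j$ and $(r)_j\gg u_K^j$, the values of $k$ with $|k-K|\ge T$ contribute $O(((4/5)^T+o(1))\pi_K(x))$. For $k=K+h$ with $|h|<T$, Lemma \ref{lem:SS} gives $\pi_k(x)\sim(2\lambda)^{-h}\pi_K(x)$. Also $u_k\to\infty$, and the law of $\fS_{\nu,\lambda}$ has no positive atoms. By Theorem \ref{thm:laws}(iii), the proportion of $\cN_k(x)$ with $R_\nu(n)\ge r$ is therefore
\[
\P(2^hu_K\fS_{\nu,\lambda}\ge r)+o(1).
\]
Summing over $h$ and letting $T\to\infty$ completes the proof.
\end{proof}

\end{document}
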